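\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[A direct proof of Lyapunov spectrum rigidity]
{A direct proof of Lyapunov spectrum rigidity for toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a hyperbolic toral automorphism such that $L^4$ is irreducible and
at most two eigenvalues of $L$ have any given modulus. Gogolev, Kalinin and
Sadovskaya proved that a volume-preserving perturbation of $L$ with the same
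Lyapunov exponents is $C^{1+\text{H\"older}}$ conjugate to $L$. We give a short
proof which works directly with the increments of the conjugacy. It uses no
invariant foliations of the perturbation, no Liv\v{s}ic theory, no amenable
reduction, and no Journ\'e lemma.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

A matrix $L\in GL(d,\Z)$ without eigenvalues on the unit circle defines an
Anosov automorphism of $\T^d=\R^d/\Z^d$. By structural stability \cite{KH},
for every diffeomorphism $f$ that is $C^1$-close to $L$ there is a
homeomorphism $h$, close to the identity, with
$$
h\circ L=f\circ h .
$$
Typically $h$ is not differentiable, and the rigidity problem asks which
invariants of $f$ detect its smoothness.

The invariants studied first were the derivatives of the return maps at
periodic points. They suffice on $\T^2$, but not for all automorphisms in
higher dimension \cite{dlL}. Positive results were obtained in
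\cite{GG,G,GKS11} for classes of \emph{irreducible} automorphisms, those whose
characteristic polynomial is irreducible over $\Q$. Saghin and Yang \cite{SY}
found that, for an irreducible $L$ with simple Lyapunov spectrum and a
volume-preserving $f$, it is enough to know the exponents of the volume.
Gogolev, Kalinin and Sadovskaya extended this to double exponents. The purpose
of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GKS20}}]\label{main}
Let $L$ be an Anosov automorphism of $\T^d$ such that $L^4$ is irreducible and
at most two eigenvalues of $L$ have any given modulus. Then $L$ has a $C^1$
neighborhood with the following property. If a $C^2$ diffeomorphism $f$ in
this neighborhood preserves a volume $\mu$, and the Lyapunov exponents of
$(f,\mu)$ equal those of $L$, then $h$ is a $C^{1+\text{H\"older}}$
diffeomorphism.
\end{theorem}

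\begin{remark}
The proof uses only properties {\rm(L1)} and {\rm(L2)} of
Section~\ref{notation}. It therefore also covers the weaker hypothesis of
\cite[Remark 1.2]{GKS20}. We do not consider the partially hyperbolic result
of that paper.
\end{remark}

Later work treats nilmanifolds \cite{D} and higher regularity of $h$
\cite{KSW}. Recently, smoothness of $h$ was derived from a conjugacy of the
derivative cocycles \cite{KS26}, and from periodic data for every irreducible
$L$ \cite{W}. The last two results start from stronger information about $f$,
so they do not replace the steps in which the volume exponents are used.

The proof in \cite{GKS20} constructs the intermediate invariant foliations of
$f$ and matches them with the linear ones by a proposition from \cite{GKS11}.
On each foliation it applies the continuous amenable reduction of \cite{KS13},
Ledrappier's criterion for absolute continuity \cite{Le84}, the measurable
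Liv\v{s}ic theorem, and its noncommutative version \cite{S15}. Journ\'e's lemma
then assembles the leafwise derivatives.

None of these results is used below. Besides structural stability and the
multiplicative ergodic theorem, we quote from dynamics only Pesin's entropy
formula and the uniqueness of the measure of maximal entropy for $L$. The
starting point is that the increment $h(x+v)-h(x)$ is an invariant section of
a \emph{linear} cocycle close to $L$. We split this cocycle into blocks and
study one component of the increment at a time. Translations of the torus then
do most of the work. Since they preserve Lebesgue measure, a single application
of Jensen's inequality controls the Jacobian of a block
(Section~\ref{jacobian}). Since they commute, increments in fast directions
have no slow components (Section~\ref{next}). In the end we obtain ordinary
partial derivatives of $h$.

Several ideas are borrowed. The induction from slow to fast directions, driven
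by the density of the slow leaves, comes from \cite{GG,G,GKS11}. The
identification of $\mu$ by its entropy follows \cite{SY,GKS20}, and the use of
the fixed point in Section~\ref{distortion} follows \cite{GKS20}. Holonomies
are used as in \cite{BGV}, and the maps $\Phi_x$ of Section~\ref{rescaled} are
modeled on nonstationary linearization \cite{GK}. The equality case of Jensen's
inequality also underlies \cite{Le84}, and magnifying a map at a point of
differentiability is a classical device, see for example \cite{T}. Finally,
Lemma~\ref{IP} is a special case of the invariance principle
\cite{F,Le86,BGV,AV}. We include a direct proof of it for the torus. It rests
on the known idea of bounding a relative entropy by the gap between the
exponents, see \cite{Le86,Les,Le26}.

\section{Notation and outline of the proof of Theorem \ref{main}}\label{setup}

\subsection{Definitions and notation}\label{notation}
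Let $\rho_1<\dots<\rho_\ell$ be the moduli of all eigenvalues of $L$, and let
$\R^d=E_1\oplus\dots\oplus E_\ell$ be the corresponding invariant splitting.
We write $L_i=L|_{E_i}$ and $E_{\ge k}=\bigoplus_{i\ge k}E_i$, and similarly
$E_{>k}$ and $E_{\le k}$. The stable and unstable subspaces of $L$ are $E^s$
and $E^u$. The assumptions on $L$ give:
\begin{itemize}
\item[(L1)] Each $E_i$ has dense image in $\T^d$.
\item[(L2)] Each $E_i$ is a line, or a plane on which $L^2$ has no real
eigenvalue.
\end{itemize}
Indeed, the closure of the image of $E_i$ is an invariant subtorus, so it is
$\T^d$ by irreducibility. If $E_i$ is a plane and $L_i^2$ has a real
eigenvalue, then $\rho_i^4$ is a double eigenvalue of $L^4$, which
irreducibility excludes.

By (L2) we can fix an inner product for which the $E_i$ are orthogonal and each
$\rho_i^{-1}L_i$ is an isometry. We put
$$
\theta=\max\{\|L|_{E^s}\|,\|L^{-1}|_{E^u}\|\}<1,\qquad
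\Lambda=\max\{\|L\|,\|L^{-1}\|\}.
$$
The \emph{distortion} of an invertible linear map $M$ is
$K(M)=\|M\|\,\|M^{-1}\|$. We denote the Lebesgue probability measure on $\T^d$
by $m$, and normalize $\mu$ to be a probability. The letter $c$ stands for
positive constants, which may depend on $f$.

\subsection{The secant cocycle}
Let $X=\T^d\times\R^d$ and $T(x,v)=(Lx,Lv)$. We identify $x\in\T^d$ with
$(x,0)\in X$. Using a lift of $h$ to $\R^d$, we define on $X$
$$
\Delta(x,v)=h(x+v)-h(x),\qquad
A(x,v)=\int_0^1Df\big(h(x)+t\Delta(x,v)\big)\,dt .
$$
The matrix $A$ is uniformly close to $L$, and $A(x,0)=Df(h(x))$. Since
$h\circ L=f\circ h$ and $h-\Id$ is periodic,
\begin{equation}\label{secant}
\Delta(Tz)=A(z)\Delta(z)\quad\text{and}\quad |\Delta(x,v)-v|\le c .
\end{equation}
The usual graph transform splits $A$ into blocks.

\begin{lemma}\label{blocks}
There is $\beta\in(0,1)$, depending only on $L$, such that the following holds
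for every $C^2$ diffeomorphism $f$ sufficiently $C^1$-close to $L$. The map $h$
is $\beta$-H\"older, and there are $\beta$-H\"older maps $C:X\to GL(d,\R)$ and
$A_i:X\to GL(E_i)$ with
$$
C(Tz)^{-1}A(z)\,C(z)=A_1(z)\oplus\dots\oplus A_\ell(z).
$$
Moreover, $C\to\Id$ and $A_i\to L_i$ uniformly as $f\to L$ in $C^1$.
\end{lemma}

\begin{proof}
Fix $\kappa<1$ larger than $\theta$ and all $\rho_i/\rho_{i+1}$, and fix
$\beta\in(0,1)$ with $\kappa\Lambda^\beta<1$. The action of $L$ on graphs of
linear maps $E_{>i}\to E_{\le i}$ is a linear contraction with factor
$\rho_i/\rho_{i+1}$. Hence any matrix $M$ near $L$ acts on the unit ball of
such maps by a $\kappa$-contraction $\Gamma_M$, which is Lipschitz in $M$.
The graphs of
$$
\lim_{n\to\infty}\Gamma_{A(T^{-1}z)}\circ\dots\circ\Gamma_{A(T^{-n}z)}(0)
$$
form an $A$-invariant field of subspaces uniformly close to $E_{>i}$.
Reversing time gives one close to $E_{\le i}$, and intersecting these fields
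gives one close to each $E_i$. Let $C(z)|_{E_i}$ parametrize the last field as
a graph over $E_i$. Then $C$ makes $A$ block diagonal, $C\to\Id$ and
$A_i\to L_i$ as $f\to L$, and
\begin{equation}\label{Cmod}
\|C(z)-C(z')\|\le c\sum_{n\in\Z}\kappa^{|n|}\,\|A(T^nz)-A(T^nz')\| .
\end{equation}
For each $i$, either $A_i$ or its inverse has norm at most $\kappa$ everywhere.
So by \eqref{secant}, for $z=(x,v)$ and $n\ge0$,
$$
|\Delta(z)|\le c\kappa^n\big(|\Delta(T^nz)|+|\Delta(T^{-n}z)|\big)
\le c\kappa^n(\Lambda^n|v|+1).
$$
If $\Lambda^{-n-1}<|v|\le\Lambda^{-n}$, this is at most $c|v|^\beta$. Thus $h$
is $\beta$-H\"older. So is $A$, because $Df$ is bounded and Lipschitz. Now the
sum in \eqref{Cmod} is at most
$c\sum_n(\kappa\Lambda^\beta)^{|n|}\,d(z,z')^\beta$, and hence $C$ and the
$A_i$ are $\beta$-H\"older.
\end{proof}

For $n\ge 0$ let $A_i^n(z)=A_i(T^{n-1}z)\cdots A_i(z)$ and
$A_i^{-n}(z)=A_i^n(T^{-n}z)^{-1}$. Fix $\eta>0$ such that
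$$
e^{2\eta}\theta^\beta<1\quad\text{and}\quad e^{2\eta}\rho_i<\rho_{i+1}
\ \text{ for all } i<\ell .
$$
We choose the neighborhood in Theorem~\ref{main} so small that
Lemma~\ref{blocks} applies and
\begin{gather}
\|A_i^n(z)\|\le\rho_i^n\,e^{\eta|n|}\quad\text{for all } z\in X,\ n\in\Z,
\label{growth}\\
A_i(0,0)^2\ \text{ has no real eigenvalue whenever }\dim E_i=2 .
\label{elliptic}
\end{gather}
Let $\Delta_i(z)\in E_i$ be the components of $C(z)^{-1}\Delta(z)$. Then
\begin{equation}\label{components}
\Delta(z)=C(z)\sum_i\Delta_i(z),\qquad \Delta_i(T^nz)=A_i^n(z)\Delta_i(z).
\end{equation}

The assumption on the exponents enters only through the next lemma.

\begin{lemma}\label{exponents}
For each $i$,
$$
\int_{\T^d}\log|\det A_i|\,dm=\dim E_i\cdot\log\rho_i
\quad\text{and}\quad
\int_{\T^d}\log K(A_i^n)\,dm=o(|n|).
$$
\end{lemma}

\begin{proof}
By Pesin's formula \cite{P}, the entropy of a $C^2$ diffeomorphism with respect
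to an invariant volume is the integral of the sum of its positive exponents.
Hence $(f,\mu)$ and $(L,m)$ have the same entropy. Since $m$ is the only
measure of maximal entropy for $L$ \cite{B}, we get $(h^{-1})_*\mu=m$. So the
exponents of the cocycle $Df\circ h$ over $(L,m)$ are the numbers $\log\rho_j$.
By \eqref{growth}, those of the block $A_i$ all equal $\log\rho_i$. Both claims
follow by bounded convergence.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}
We prove by induction on the unstable index $k$ that
\begin{equation}\tag{$P_k$}
\Delta_i(x,v)=0\quad\text{for all } x\in\T^d,\ v\in E_{\ge k},\ i<k .
\end{equation}
If $z=(x,v)$ with $v\in E^u$, then $\Delta(T^{-n}z)$ is bounded for $n\ge0$ by
\eqref{secant}. For $\rho_i<1$ this gives
$|\Delta_i(z)|\le(\theta e^\eta)^n|\Delta_i(T^{-n}z)|\to0$. So $(P_k)$ holds
for the least $k$ with $\rho_k>1$. The rest of the induction is contained in
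the following statement.

\begin{proposition}\label{step}
Suppose that $\rho_k>1$ and $(P_k)$ holds. Then $h$ is differentiable along
$E_k$ at every point $x$. The derivative is H\"older continuous in $x$ and maps
$E_k$ onto $C(x)E_k$. Moreover, $(P_{k+1})$ holds if $k<\ell$.
\end{proposition}

The proof uses $f$ only through the properties of $h$, $\Delta$, $C$ and $A_i$
established above. These are preserved when $L$, $T$, $A_i^n$, $\rho_i$ are
replaced by $L^{-1}$, $T^{-1}$, $A_i^{-n}$, $\rho_i^{-1}$ and the order of the
indices is reversed. So the conclusion about the derivative holds for the
stable spaces $E_k$ as well as the unstable ones. Thus, in a basis adapted to
the splitting, all partial derivatives of $h$ exist and are H\"older
continuous. Since $Dh(x)E_k=C(x)E_k$ for every $k$, the matrix $Dh(x)$ is
invertible. This proves Theorem~\ref{main}.

\section{Proof of Proposition \ref{step}}

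Throughout this section
$$
E=E_k,\qquad p=\dim E,\qquad \rho=\rho_k,\qquad F^n(x)=A_k^n(x,0),\qquad F=F^1 .
$$
We first show that $F^n$ stretches all vectors by $\rho^n$ up to a bounded
factor, treating the distortion and the Jacobian separately. Both assertions of
the proposition then follow quickly.

We will use the holonomies of $A_k$. Let $H^n_{z,z'}=A_k^n(z')^{-1}A_k^n(z)$.
If $z'=z+t$ with $t\in E^s\times E^s$ and $n\ge0$, then
$$
H^{n+1}_{z,z'}-H^n_{z,z'}
=A_k^n(z')^{-1}\big(A_k(T^nz')^{-1}A_k(T^nz)-\Id\big)A_k^n(z)
$$
has norm at most $c\,(e^{2\eta}\theta^\beta)^n|t|^\beta$. So
$H^s_{z,z'}=\lim_{n\to\infty}H^n_{z,z'}$ exists and is continuous in $(z,t)$.
The same holds for $H^u_{z,z'}=\lim_{n\to\infty}H^{-n}_{z,z'}$ when
$t\in E^u\times E^u$. In the respective cases,
\begin{equation}\label{hol}
\|H^{\pm n}_{z,z+t}-\Id\|\le c|t|^\beta\quad\text{for all } n\ge0 .
\end{equation}
Both limits satisfy $H_{z',z''}H_{z,z'}=H_{z,z''}$ and
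$A_k(z')H_{z,z'}=H_{Tz,Tz'}A_k(z)$. In particular, they are invertible.

\subsection{The distortion of $F^n$ is bounded}\label{distortion}
We claim that
\begin{equation}\label{qc}
K(F^n(x))\le c\quad\text{for all } x\in\T^d,\ n\ge0 .
\end{equation}
There is nothing to prove if $p=1$, so let $p=2$. Let $\PP$ be the projective
line of $E$ and $\lambda$ its rotation-invariant probability measure. The
Jacobian of $M\in GL(E)$ acting on $(\PP,\lambda)$ is at least $K(M)^{-1}$.

\begin{lemma}\label{IP}
There is a weakly continuous family $\{\nu_x\}_{x\in\T^d}$ of probability
measures on $\PP$ such that $F(x)_*\nu_x=\nu_{Lx}$ and
$(H^s_{x,x+w})_*\nu_x=\nu_{x+w}$ for all $x\in\T^d$ and $w\in E^s$.
\end{lemma}

\begin{proof}
We iterate the cocycle with noise in the stable direction. For $w\in E^s$
define maps of $\T^d\times\PP$ by
$$
\hat F(x,\xi)=(Lx,F(x)\xi),\qquad S_w(x,\xi)=(x+w,H^s_{x,x+w}\xi),
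\qquad G_w=S_w\hat F .
$$
Then $S_wS_{w'}=S_{w+w'}$ and $\hat FS_w=S_{Lw}\hat F$. Let
$Z_0,w_1,w_2,\dots$ be independent, where $Z_0$ has law $\omega=m\times\lambda$
and each $w_n$ is uniform in the unit ball of $E^s$. Put
$Z_n=G_{w_n}Z_{n-1}$. We have
$$
G_{w_n}\cdots G_{w_1}=S_{W_n}\hat F^n,\quad\text{where }
W_n=w_n+Lw_{n-1}+\dots+L^{n-1}w_1 \text{ and } |W_n|\le c.
$$
Each $G_w$ has a positive continuous Jacobian $J_w$ with respect to $\omega$,
so the law $\nu^n$ of $Z_n$ has a positive continuous density $q_n$.

\vskip.1cm
\emph{Asymptotic invariance.} The relative entropy
$\Ent(\sigma\,|\,\sigma')=\int\log\frac{d\sigma}{d\sigma'}\,d\sigma$ is
nonnegative, and Pinsker's inequality gives
$\|\sigma-\sigma'\|^2\le2\Ent(\sigma\,|\,\sigma')$ for the total variation
norm. The density of $(G_w)_*\nu^{n-1}$ at $G_wZ$ is $q_{n-1}(Z)/J_w(Z)$, so
$$
\EE\,\Ent\big((G_{w_n})_*\nu^{n-1}\,|\,\nu^n\big)
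=\EE\big[\log q_{n-1}(Z_{n-1})-\log q_n(Z_n)-\log J_{w_n}(Z_{n-1})\big].
$$
We sum over $1\le n\le N$. The first two terms telescope to
$-\Ent(\nu^N\,|\,\omega)\le0$. The Jacobians multiply to that of
$S_{W_N}\hat F^N$ at $Z_0$. Hence, by Lemma~\ref{exponents},
$$
\frac12\sum_{n=1}^N\EE\,\|(G_{w_n})_*\nu^{n-1}-\nu^n\|^2
\le c+\int\log K(F^N)\,dm=o(N).
$$
By the Cauchy--Schwarz inequality, the averages
$\bar\nu^N=\frac1N\sum_{n=1}^N\nu^n$ satisfy
\begin{equation}\label{almost}
\EE\,\|(G_{w_1})_*\bar\nu^N-\bar\nu^N\|\to0 .
\end{equation}

\vskip.1cm
\emph{Equicontinuity.} The measure $\nu^n$ projects to $m$ and has fiber
measures
$$
\nu^n_x=\EE\big[M_n(x,W_n)_*\lambda\big],\quad\text{where }
M_n(x,w)=H^s_{x-w,x}\,F^{-n}(x-w)^{-1}.
$$
For $t\in E^u$ we have
$$
M_n(x+t,w)=H^s_{x+t-w,\,x+t}\;H^{-n}_{x-w,\,x+t-w}\;(H^s_{x-w,\,x})^{-1}\,M_n(x,w).
$$
By \eqref{hol} and the continuity of $H^s$, the product of the first three
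factors tends to $\Id$ as $t\to0$, uniformly in $n$, $x$ and bounded $w$. For
$t\in E^s$ we have
$$
M_n(x+t,w+t)=H^s_{x,x+t}\,M_n(x,w).
$$
Moreover, the laws of $W_n$ and $W_n+t$ differ by at most $c|t|$ in total
variation, because this is true of the independent summand $w_n$. These two
cases show that the maps $x\mapsto\nu^n_x$, $n\ge1$, are equicontinuous in the
weak topology.

\vskip.1cm
By the Arzel\`a--Ascoli theorem, the fiber measures of a subsequence of
$\bar\nu^N$ converge uniformly to a continuous family $\nu_x$. Let $\nu$ be the
corresponding measure on $\T^d\times\PP$. By \eqref{almost}, $\nu$ is
$G_w$-invariant for almost every $w$ in the unit ball, and so for every such
$w$ by continuity. Thus it is invariant under $\hat F=G_0$, and then under all
$S_w$. Since $\nu_x$ is continuous, the stated identities hold at every $x$.
\end{proof}

The set of $x$ for which $\nu_x$ has an atom of mass at least $1/2$ is closed
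and invariant under translations by $E^s$. It does not contain $0$, since
$F(0)$ preserves $\nu_0$ and, by \eqref{elliptic}, each of its orbits in $\PP$
has at least three points. By (L1) this set is empty.

Suppose that \eqref{qc} fails. Then there are $x_j\to x$ and $n_j$ such that
$L^{n_j}x_j\to y$ and the maps $F^{n_j}(x_j)/\|F^{n_j}(x_j)\|$ converge to a
map of rank one, with kernel $\xi$ and image $\xi'$. Take an open set
$U\subset\PP$ with $\nu_x(U)>1/2$ whose closure avoids $\xi$, and any closed
neighborhood $V$ of $\xi'$. For large $j$ we have $F^{n_j}(x_j)U\subset V$, so
$$
\nu_y(V)\ge\limsup_j\nu_{L^{n_j}x_j}(V)\ge\liminf_j\nu_{x_j}(U)>1/2 .
$$
Hence $\nu_y(\{\xi'\})\ge1/2$. This contradiction proves \eqref{qc}.

\subsection{Rescaled increments of $h$}\label{rescaled}
For $x\in\T^d$ and $v\in E_{\ge k}$ we define
\begin{equation}\label{Phi}
\Phi_x(v)=H^u_{(x,v),\,x}\,\Delta_k(x,v)
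=\lim_{n\to\infty}F^n(L^{-n}x)\,\Delta_k(L^{-n}x,L^{-n}v)\in E .
\end{equation}
The two expressions agree by \eqref{components}. The first shows that
$\Phi_x(v)$ is continuous in $(x,v)$ and vanishes exactly when $\Delta_k(x,v)$
does.

\begin{lemma}\label{Phi lemma}
For all $x\in\T^d$, $u,v\in E_{\ge k}$ and $n\in\Z$,
\begin{align}
\Phi_{L^nx}(L^nv)&=F^n(x)\,\Phi_x(v), \label{scale}\\
\Phi_x(u+v)&=\Phi_x(u)+H^u_{x+u,\,x}\,\Phi_{x+u}(v). \label{add}
\end{align}
The restriction of $\Phi_x$ to $E$ is injective, and
\begin{equation}\label{recover}
h(x+v)-h(x)=C(x,v)\,H^u_{x,\,(x,v)}\,\Phi_x(v)\quad\text{for } v\in E .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{scale} is immediate from the limit in \eqref{Phi}. Let
$z_1,z_2,z_3$ be the images under $T^{-n}$, $n\ge0$, of $(x,u+v)$, $(x,u)$ and
$(x+u,v)$. Then $\Delta(z_1)=\Delta(z_2)+\Delta(z_3)$. By $(P_k)$ and
\eqref{growth} these three vectors are $O(\rho^{-n}e^{\eta n})$, and the
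matrices $C(z_j)^{-1}$ differ from each other by $O(\theta^{\beta n})$. Hence
$$
\Delta_k(z_1)=\Delta_k(z_2)+\Delta_k(z_3)+O(\rho^{-n}e^{\eta n}\theta^{\beta n}).
$$
We apply $F^n(L^{-n}x)=H^{-n}_{x+u,\,x}\,F^n(L^{-n}(x+u))$ and let
$n\to\infty$. The error becomes $O((e^{2\eta}\theta^\beta)^n)\to0$, and we get
\eqref{add}.

Now let $z=(x,v)$ with $v\in E$. By \eqref{secant}, $\Delta(T^nz)=O(\rho^n)$ as
$n\to\infty$. So for $i>k$ we have
$|\Delta_i(z)|\le\rho_i^{-n}e^{\eta n}|\Delta_i(T^nz)|\to0$. Together with
$(P_k)$ this gives $\Delta(z)=C(z)\Delta_k(z)$, which is \eqref{recover}. As
the lift of $h$ is injective, $\Phi_x(v)\ne0$ for all $x$ and all nonzero
$v\in E$. By \eqref{add}, $\Phi_x$ is injective on $E$.
\end{proof}

\subsection{The Jacobian of $F^n$}\label{jacobian}
Let $B$ be the closed unit ball of $E$, and let $g(x)=\vol\Phi_x(B)$. This
function is upper semicontinuous and bounded. It is also bounded away from
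zero: by invariance of domain, $\Phi_x(B)$ contains the ball about $0$ of
radius $\min\{|\Phi_y(v)|:\,y\in\T^d,\ v\in\partial B\}>0$.

Since $L|_E$ is a similarity, the sets $L^{-n}B$ are balls. By Vitali's
covering theorem, $B$ is, up to a null set, a union of disjoint balls
$B_j=u_j+L^{-n_j}B\subset B$, and we may take $B_1=L^{-1}B$. In particular,
$\sum_j\rho^{-pn_j}=1$. Let $g_j(x)=\vol\Phi_x(B_j)$. Injectivity gives
$\sum_jg_j\le g$, and by \eqref{add} and \eqref{scale},
$$
g_j(x)=|\det H^u_{x+u_j,\,x}|\cdot|\det F^{n_j}(x+u_j)|^{-1}\cdot
g\big(L^{n_j}(x+u_j)\big).
$$
The logarithm of the first factor is the uniform limit of
$$
\log|\det F^{-n}(x+u_j)|-\log|\det F^{-n}(x)| ,
$$
so its integral vanishes by the translation invariance of $m$. Therefore
Lemma~\ref{exponents} yields $\int\log(g_j/g)\,dm=-pn_j\log\rho$. By Jensen's
inequality,
$$
1\ \ge\ \sum_j\int\frac{g_j}{g}\,dm\ \ge\ \sum_j\exp\int\log\frac{g_j}{g}\,dm
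\ =\ \sum_j\rho^{-pn_j}\ =\ 1 .
$$
So equality holds in each term, and $g_1/g=\rho^{-p}$ almost everywhere. This
says that $|\det F(x)|=\rho^p\,g(Lx)/g(x)$ for almost every $x$. Consequently
$$
c^{-1}\rho^{pn}\le|\det F^n(x)|\le c\,\rho^{pn}\quad\text{for } n\ge0,
$$
at almost every $x$, and by continuity at every $x$. Combining this with
\eqref{qc}, we obtain
\begin{equation}\label{bounded}
\|F^n(x)\|\le c\,\rho^n\quad\text{for all } x\in\T^d,\ n\in\Z .
\end{equation}

\subsection{The derivative of $h$ along $E$}\label{derivative}
In this subsection we restrict the maps $\Phi_x$ to $E$. Given $v\ne0$, choose
$n\in\Z$ with $1\le|L^nv|<\rho$. By \eqref{scale} and \eqref{bounded},
$$
|\Phi_x(v)|=|F^{-n}(L^nx)\,\Phi_{L^nx}(L^nv)|\le c\rho^{-n}\le c|v| .
$$
The maps $H^u_{x+u,\,x}$ are uniformly bounded by \eqref{bounded}, so
\eqref{add} shows that each $\Phi_x$ is Lipschitz.

Almost every point has a dense forward $L$-orbit. By Fubini's theorem there is
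$x_0$ such that $x_0+u$ has this property for almost every $u\in E$. By
Rademacher's theorem we can choose such a $u$ at which $\Phi_{x_0}$ is
differentiable. Put $y=x_0+u$. By \eqref{add}, $\Phi_y$ has a derivative $Q$ at
$0$. For fixed $v$ and $n\to\infty$, \eqref{scale} and \eqref{bounded} give
$$
\Phi_{L^ny}(v)=F^n(y)\,\Phi_y(L^{-n}v)=F^n(y)\,Q\,L^{-n}v+o(1).
$$
Every $x$ is the limit of a subsequence of $L^ny$. So $\Phi_x|_E$ is a
pointwise limit of linear maps, and hence is a linear map $Q_x$. It is
invertible by Lemma~\ref{Phi lemma} and depends continuously on $x$.

Let $R_x=C(x)Q_x$. By \eqref{recover}, \eqref{hol} and the H\"older continuity
of $C$,
$$
h(x+v)-h(x)=R_xv+O(|v|^{1+\beta})\quad\text{for } v\in E,\ |v|\le1,
$$
uniformly in $x$. Thus $R_x$ is the derivative of $h$ along $E$, and its image
is $C(x)E$. We compare this expansion at two points $x,x'$ at distance
$\delta\le1$, taking $|v|=\delta^{\beta/2}$. Since $h$ is $\beta$-H\"older,
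$$
\|R_x-R_{x'}\|\le c\,\big(\delta^\beta/|v|+|v|^\beta\big)\le c\,\delta^{\beta^2/2}.
$$
So the derivative is H\"older continuous.

\subsection{Property $(P_{k+1})$}\label{next}
By \eqref{scale}, $F^n(x)=Q_{L^nx}L_k^nQ_x^{-1}$. Hence for $y\in x+E^u$,
$$
H^u_{y,x}=\lim_{n\to\infty}
Q_x\,L_k^n\big(Q_{L^{-n}x}^{-1}\,Q_{L^{-n}y}\big)L_k^{-n}\,Q_y^{-1}
=Q_xQ_y^{-1},
$$
because $L_k$ is a similarity and the term in parentheses tends to $\Id$.
Define $\Psi_x=Q_x^{-1}\Phi_x:E_{\ge k}\to E$. This map is the identity on $E$,
and \eqref{add} and \eqref{scale} become
$$
\Psi_x(u+v)=\Psi_x(u)+\Psi_{x+u}(v),\qquad \Psi_{Lx}(Lv)=L_k\Psi_x(v).
$$
For $u\in E$ and $v\in E_{\ge k}$, expanding $\Psi_x(u+v)$ in both orders gives
$$
u+\Psi_{x+u}(v)=\Psi_x(v)+u .
$$
So the continuous function $x\mapsto\Psi_x(v)$ is invariant under translations
by $E$, and by (L1) it is constant. It follows that $\Psi=\Psi_x$ is additive
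and continuous, hence linear, and that $\Psi L=L_k\Psi$. Since $L|_{E_{>k}}$
and $L_k$ have no common eigenvalue, $\Psi$ vanishes on $E_{>k}$. By
\eqref{Phi}, $\Delta_k(x,v)=0$ for all $x$ and all $v\in E_{>k}$. Together with
$(P_k)$ this is $(P_{k+1})$, and Proposition~\ref{step} is proved. \qed

\end{document}
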